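\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,dsfont,mathrsfs,upgreek}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tens}{\otimes}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bQ}{\boldsymbol{Q}}
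\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Linf}{\mathsf{L}^{\!\infty}}
\newcommand{\Ltwo}{\mathsf{L}^{2}}
\newcommand{\Ttau}{T^{\tau}}
\newcommand{\TtauInn}{T^{\tau}_{\mathrm{Inn}}}
\newcommand{\TtauAInn}{T^{\tau}_{\overline{\mathrm{Inn}}}}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}

\title[Inner scaling automorphisms]{On inner scaling automorphisms of compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{compact quantum group, von Neumann algebra, scaling group, Kac type}
\subjclass[2020]{46L67, 20G42}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krajczok and So{\l}tan on inner scaling automorphisms of duals of type $\mathrm{I}$ discrete quantum groups. It rests on one elementary identity for the Haar measure of an implementing unitary. The identity shows that the invariant $\TtauInn(\GG)$ is countable for every second countable compact quantum group $\GG$ which is not of Kac type. This simplifies and strengthens Krajczok's recent solution of the Krajczok--So{\l}tan conjecture. In the type $\mathrm{I}$ case the same identity and the Cayley--Hamilton theorem give the remaining assertions of the theorem and show that the invariant is in fact cyclic. We also include a short computation of the invariants of $q$-deformations.
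\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we study the group $\TtauInn(\GG)$ of times at which the scaling automorphisms of a compact quantum group $\GG$ are inner. Krajczok and So{\l}tan introduced it in \cite{faktory}, and in \cite{KS} they conjectured that a second countable $\GG$ with $\TtauInn(\GG)=\RR$ must be of Kac type. Their main theorem on this question (\cite[Theorem 3.9, Corollaries 3.10 and 3.11]{KS}) concerns duals $\GG$ of second countable type $\mathrm{I}$ discrete quantum groups. It says that $\TtauInn(\GG)$ is countable unless $\GG$ is of Kac type. It also contains two finer statements about the smallest and the largest eigenvalue, $\gamma(\alpha)$ and $\Gamma(\alpha)$, of the operator $\uprho_\alpha$ attached to an irreducible representation $\alpha$. Namely $\gamma(\alpha)=\Gamma(\alpha)^{-1}$, and for each $t\in\TtauInn(\GG)$ the numbers $\Gamma(\alpha)^{2\ii t}$ form a finite set of roots of unity. The proof uses the Plancherel decomposition of $\Linf(\GG)$ and follows the way in which matrix elements move spectral subspaces in almost every fiber.

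The conjecture itself has since been proved by Krajczok (\cite{K}), whose argument is the simplest one known to us. He uses a theorem of Kallman (\cite{Kallman}) to implement the scaling group by a continuous group of unitaries $A^{\ii t}$, where $A$ is affiliated with the centralizer of the Haar measure. He then derives an identity for bounded Borel functions of $A$, applies it to truncations of the logarithm, and evaluates the limit by the orthogonality relations. This requires all scaling automorphisms to be inner, and neither countability nor the two finer statements are treated there.

Our proof is based on Lemma \ref{lem:main}, which applies to a single inner automorphism. The manipulation behind it, moving a matrix element around the Haar measure and summing by unitarity, is standard. It is the one used in \cite{K}, and it also gives the invariance of the Haar measure under the adjoint action (see Vaes' appendix to \cite{DFY} and \cite[Section 5.3]{KS}). The new point is to sum with \emph{complex} powers of the eigenvalues of $\uprho_\alpha$ as weights. These absorb the phases produced by the automorphism, so that the sums on both sides collapse. As a result, the unitaries implementing $\tau_s$ and $\tau_t$ are orthogonal unless $t-s$ is a zero of an explicit entire function. Countability of $\TtauInn(\GG)$ follows at once, with no type $\mathrm{I}$ assumption (Theorem \ref{thm:countable}). Kallman's theorem, the generator $A$, the limiting procedure and the orthogonality relations are not needed.

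The two finer statements are proved in Section \ref{sect:typeI}, in a stronger form and without direct integrals or second countability. From \cite{KS} we keep the idea of restricting the implementing unitary to a finite spectral subspace of the density of the Haar measure. Section \ref{sect:Gq} is a supplement, in which we recover the values of the invariants of $q$-deformations found in \cite[Theorems 4.12 and 4.15]{KS}. There the Plancherel decomposition is replaced by certain central elements, which we take from the work of Tomatsu (\cite{Tomatsu}).

Our notation follows \cite{KS}, and the facts about compact quantum groups listed below can be found in \cite[Sections 1.4 and 1.7]{NT}. The Haar measure $\bh$ of $\GG$ is a faithful normal state on $\Linf(\GG)$, with GNS space $\Ltwo(\GG)$ and cyclic vector $\Omega$. Second countability of $\GG$ means that $\Ltwo(\GG)$ is separable. For each class $\alpha\in\Irr\GG$ we fix a unitary representative $U^\alpha\in\Linf(\GG)\tens\B(\cH_\alpha)$ and an orthonormal basis of eigenvectors of the positive invertible operator $\uprho_\alpha$, with eigenvalues $\uprho_{\alpha,j}$. The quantum group $\GG$ is of Kac type precisely when $\uprho_\alpha=\I$ for all $\alpha$. The modular group $\sigma$ of $\bh$ and the scaling group $\tau$ preserve $\bh$ and are determined by
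\begin{equation}\label{eq:sigmatau}
\sigma_t(U^\alpha_{j,k})=\uprho_{\alpha,j}^{\ii t}\,\uprho_{\alpha,k}^{\ii t}\,U^\alpha_{j,k},\qquad
\tau_t(U^\alpha_{j,k})=\uprho_{\alpha,j}^{\ii t}\,\uprho_{\alpha,k}^{-\ii t}\,U^\alpha_{j,k},\qquad t\in\RR.
\end{equation}
Accordingly, the KMS condition for $\bh$ reads
\begin{equation}\label{eq:KMS}
\bh(U^\alpha_{j,k}\,y)=\uprho_{\alpha,j}\,\uprho_{\alpha,k}\,\bh(y\,U^\alpha_{j,k}),\qquad y\in\Linf(\GG).
\end{equation}
Finally, $\cZ(\rM)$ denotes the center of a von Neumann algebra $\rM$.

\section{The invariants and a trace identity}

Let $\GG$ be a compact quantum group. We write $\Ttau(\GG)$, $\TtauInn(\GG)$ and $\TtauAInn(\GG)$ for the groups of those $t\in\RR$ for which the automorphism $\tau_t$ of $\Linf(\GG)$ is, respectively, trivial, inner and approximately inner. The modular element of $\hh{\GG}$ is $\bigoplus_\alpha\uprho_\alpha^2$, so the invariant associated with it in \cite{KS} is
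\[
\Mod(\hh{\GG})=\bigl\{t\in\RR\bigm|\uprho_\alpha^{2\ii t}=\I\text{ for all }\alpha\in\Irr\GG\bigr\}.
\]

\begin{lemma}\label{lem:main}
Let $s,t\in\RR$ and let $a\in\Linf(\GG)$ satisfy $ax=\tau_t(\sigma_s(x))a$ for all $x\in\Linf(\GG)$. If $\bh(a)\neq0$ then
\[
\Tr\bigl(\uprho_\alpha^{-1-\ii(s+t)}\bigr)=\Tr\bigl(\uprho_\alpha^{1+\ii(s-t)}\bigr),\qquad\alpha\in\Irr\GG.
\]
\end{lemma}

\begin{proof}
We drop the index $\alpha$. By \eqref{eq:sigmatau} we have $aU_{j,k}=\uprho_j^{\ii(s+t)}\uprho_k^{\ii(s-t)}U_{j,k}a$. Together with \eqref{eq:KMS} this gives
\[
\uprho_j^{-1-\ii(s+t)}\,\bh(aU_{j,k}U_{j,k}^*)
=\uprho_j^{-1}\uprho_k^{\ii(s-t)}\,\bh(U_{j,k}aU_{j,k}^*)
=\uprho_k^{1+\ii(s-t)}\,\bh(aU_{j,k}^*U_{j,k}).
\]
Sum over $j$ and $k$, using $\sum_kU_{j,k}U_{j,k}^*=\I$ on the left and $\sum_jU_{j,k}^*U_{j,k}=\I$ on the right, and divide by $\bh(a)$.
\end{proof}

\section{How large can \texorpdfstring{$\TtauInn(\GG)$}{T(G)} be?}

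\subsection{Second countable compact quantum groups}\hspace*{\fill}

The first theorem contains both \cite[Corollary 3.11]{KS} and \cite[Theorem A]{K}. It uses only the case $s=0$ of Lemma \ref{lem:main}.

\begin{theorem}\label{thm:countable}
Let $\GG$ be a second countable compact quantum group which is not of Kac type. Then $\TtauInn(\GG)$ is countable.
\end{theorem}

\begin{proof}
Choose $\alpha$ with $\uprho_\alpha\neq\I$. The entire function
\[
F(z)=\Tr(\uprho_\alpha^{-1-\ii z})-\Tr(\uprho_\alpha^{1-\ii z})
\]
is not identically zero, because $-\ii F'(0)=\sum_j(\uprho_{\alpha,j}-\uprho_{\alpha,j}^{-1})\log\uprho_{\alpha,j}>0$. Hence its real zeros generate a countable subgroup $H$ of $\RR$.

For each $t\in\TtauInn(\GG)$ choose a unitary $v_t\in\Linf(\GG)$ with $\tau_t=\Ad(v_t)$. If $r,t\in\TtauInn(\GG)$ lie in different cosets of $H$ then $F(t-r)\neq0$. Since $v_r^*v_t$ implements $\tau_{t-r}$, Lemma \ref{lem:main} gives
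\[
\la v_r\Omega\,|\,v_t\Omega\ra=\bh(v_r^*v_t)=0.
\]
Orthonormal systems in $\Ltwo(\GG)$ are countable, so $\TtauInn(\GG)$ meets only countably many cosets of the countable group $H$.
\end{proof}

\begin{remark}
In \cite[Proposition 2.1]{K} it is shown, without second countability, that $\GG$ is of Kac type whenever $\tau$ is implemented by a strongly continuous group $(v_t)_{t\in\RR}$ of unitaries in $\Linf(\GG)$. This is also immediate from Lemma \ref{lem:main}. Indeed, $\bh(v_t)\neq0$ for small $t$, so for every $\alpha$ the function $F$ vanishes near $0$, and $F'(0)=0$ forces $\uprho_\alpha=\I$.
\end{remark}

\subsection{Quantum groups with type \texorpdfstring{$\mathrm{I}$}{I} duals}\label{sect:typeI}\hspace*{\fill}

The discrete quantum group $\hh{\GG}$ is said to be of type $\mathrm{I}$ if the universal \cst-algebra $\mathrm{C}^{\mathrm{u}}(\GG)$ is of type $\mathrm{I}$. Every representation of such a \cst-algebra generates a von Neumann algebra of type $\mathrm{I}$, so in this case $\Linf(\GG)$ is of type $\mathrm{I}$. The next theorem therefore contains \cite[Theorem 3.9 and Corollary 3.10]{KS}.

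\begin{theorem}\label{thm:typeI}
Let $\GG$ be a compact quantum group such that $\Linf(\GG)$ is of type $\mathrm{I}$. Then
\begin{enumerate}
\item\label{typeI1} for every $\alpha\in\Irr\GG$ the operators $\uprho_\alpha$ and $\uprho_\alpha^{-1}$ have the same eigenvalues with the same multiplicities, and in particular $\gamma(\alpha)=\Gamma(\alpha)^{-1}$,
\item\label{typeI2} there is $N\in\NN$ such that each $t\in\TtauInn(\GG)$ satisfies $nt\in\Mod(\hh{\GG})$ for some $n\in\{1,\dotsc,N\}$. In particular the set $\bigl\{\Gamma(\alpha)^{2\ii t}\bigm|\alpha\in\Irr\GG\bigr\}$ consists of $n$-th roots of unity, so it has at most $N$ elements.
\end{enumerate}
\end{theorem}

We will use two textbook facts about a type $\mathrm{I}$ von Neumann algebra $\rM$, on which we fix a normal semifinite faithful trace $\theta$.
\begin{itemize}
\item A faithful normal state on $\rM$ is of the form $\theta(D\,\cdot)$ for a unique positive self-adjoint operator $D$ affiliated with $\rM$. This operator is non-singular and the modular group of the state is $s\mapsto\Ad(D^{\ii s})$ (\cite{PT}).
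\item If $p\in\rM$ is a finite projection then $p\rM p$ has center $\cZ(\rM)p$ and is a direct product of matrix algebras over commutative von Neumann algebras (\cite[Sections II.3 and V.1]{Takesaki}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:typeI}]
Put $\rM=\Linf(\GG)$ and write $\bh=\theta(D\,\cdot)$. Choose $\eps>0$ such that the spectral projection $p=\chi(D\geq\eps)$ is non-zero. It is finite, since $\eps\theta(p)\leq\bh(p)\leq1$. Hence there are $N\in\NN$ and a projection $e\in\cZ(\rM)$ with $ep\neq0$ such that $ep\rM p$ is the algebra of $N\times N$ matrices over its center $\cZ(\rM)ep$.

Let $t\in\TtauInn(\GG)$ and write $\tau_t=\Ad(v)$ with $v\in\rM$ unitary. As $\bh\circ\tau_t=\bh$, uniqueness of $D$ gives $v^*Dv=D$. Thus $v$ commutes with $p$, and $vep$ is an invertible matrix over the commutative ring $\cZ(\rM)ep$. Its determinant is invertible, so by the Cayley--Hamilton theorem
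\[
ep=\sum_{n=1}^{N}z_nv^np
\]
for some $z_1,\dotsc,z_N\in\cZ(\rM)e$. Since $\bh(ep)>0$, we have $\bh(z_nv^np)\neq0$ for some $n$. The projection $p$ lies in the $\sigma$-weakly closed span of $\{D^{\ii s}\}_{s\in\RR}$, so the continuous function $s\mapsto\bh(z_nv^nD^{\ii s})$ is non-zero on some open interval $I$.

Fix $\alpha\in\Irr\GG$ and put $m(\lambda)=\dim\ker(\uprho_\alpha-\lambda\I)$. For $s\in I$ we apply Lemma \ref{lem:main} to $a=z_nv^nD^{\ii s}$, with $nt$ in place of $t$, and obtain
\[
\sum_{\lambda>0}m(\lambda^{-1})\,\lambda^{1+\ii nt}\,\lambda^{\ii s}=\sum_{\lambda>0}m(\lambda)\,\lambda^{1-\ii nt}\,\lambda^{\ii s},\qquad s\in I.
\]
Both sums are finite and the functions $s\mapsto\lambda^{\ii s}$ are linearly independent on $I$. Therefore
\[
m(\lambda^{-1})\,\lambda^{2\ii nt}=m(\lambda),\qquad\lambda>0.
\]
Taking absolute values gives $m(\lambda^{-1})=m(\lambda)$, which proves \eqref{typeI1} (one can always take $t=0$). It then follows that $\lambda^{2\ii nt}=1$ for every eigenvalue $\lambda$ of $\uprho_\alpha$. As $n$ does not depend on $\alpha$, this proves \eqref{typeI2}.
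\end{proof}

Since $N$ does not depend on $t$, the conclusion of Theorem \ref{thm:countable} can be sharpened in the type $\mathrm{I}$ case.

\begin{corollary}\label{cor:cyclic}
Let $\GG$ be a compact quantum group such that $\Linf(\GG)$ is of type $\mathrm{I}$. Then $\Mod(\hh{\GG})\subset\TtauInn(\GG)$. If $\GG$ is not of Kac type then $\TtauInn(\GG)$ is cyclic (possibly trivial) and $\Mod(\hh{\GG})$ has finite index in it.
\end{corollary}

\begin{proof}
Let $D$ and $N$ be as above. For $t\in\Mod(\hh{\GG})$ the formulas \eqref{eq:sigmatau} give $\tau_t=\sigma_t=\Ad(D^{\ii t})$. If some $\uprho_\alpha$ has an eigenvalue $\lambda\neq1$ then by Theorem \ref{thm:typeI}
\[
N!\,\TtauInn(\GG)\subset\Mod(\hh{\GG})\subset\tfrac{\pi}{\log\lambda}\ZZ.\qedhere
\]
\end{proof}

\section{The invariants of \texorpdfstring{$q$}{q}-deformations}\label{sect:Gq}

Let $G$ be a compact, simply connected, semisimple Lie group and let $0<q<1$. We denote the simple roots by $\alpha_j$, the fundamental weights by $\varpi_j$, and the lattices they span by $\bQ$ and $\bP$. Furthermore $\rho=\sum_j\varpi_j$ is the Weyl vector and $w_\circ$ is the longest element of the Weyl group. The invariant form $\la\cdot|\cdot\ra$ is normalized so that the short roots of each simple factor have squared length $2$. Matrix elements of a representation $U$ of $G_q$ are written $U(\xi,\eta)=(\id\tens\omega_{\xi,\eta})U$, where $\omega_{\xi,\eta}=\la\xi|\cdot\eta\ra$.

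We need the following standard facts. The signs of the exponents in the first two depend on conventions and have no effect on the argument.
\begin{enumerate}
\item[(a)] For an irreducible representation $U$ the operator $\uprho_U$ acts on vectors of weight $\mu$ as multiplication by $q^{\la2\rho|\mu\ra}$ (\cite[Proposition 2.4.10]{NT}).
\item[(b)] For finite dimensional unitary representations $U,V$ there is an operator $R=R_0+R_1$ on $\cH_U\tens\cH_V$ with
\[
R_{23}U_{12}V_{13}=V_{13}U_{12}R_{23}.
\]
Here $R_0$ multiplies the tensor product of vectors of weights $\mu$ and $\nu$ by $q^{-\la\mu|\nu\ra}$, and $R_1$ strictly lowers weights in the first leg. This operator is given by the universal $R$-matrix $\mathcal{R}$ or by $\mathcal{R}_{21}^{-1}$ (\cite[Section 2.6]{NT}).
\item[(c)] The \cst-algebra $\mathrm{C}(G_q)$ is of type $\mathrm{I}$ (\cite[Chapter 3]{KoSo}, \cite{NT2}).
\end{enumerate}

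\begin{theorem}\label{thm:Gq}
Put $\Upsilon=1$ if $G$ has a simple factor of type $A_n$ or $B_n$ with $n$ odd, of type $D_n$ with $n\equiv2,3\pmod4$, or of type $E_7$. Otherwise put $\Upsilon=2$. Then
\[
\Ttau(G_q)=\tfrac{\pi}{\log q}\ZZ,\qquad
\Mod(\hh{G_q})=\TtauInn(G_q)=\TtauAInn(G_q)=\tfrac{\pi}{\Upsilon\log q}\ZZ.
\]
\end{theorem}

The obstruction to innerness comes from the generators of the center of $\Linf(G_q)$ considered in \cite{Tomatsu}. We prove the one property of these elements that we use.

\begin{lemma}\label{lem:center}
For every dominant weight $\varpi$ there is a non-zero $u\in\cZ(\Linf(G_q))$ such that $\tau_t(u)=q^{2\ii t\la2\rho|\varpi\ra}u$ for all $t\in\RR$.
\end{lemma}

\begin{proof}
Let $U$ be the irreducible representation with highest weight $\varpi$, and let $\xi,\eta$ be unit vectors of the highest weight $\varpi$ and the lowest weight $w_\circ\varpi$. Let $b=u|b|$ be the polar decomposition of $b=U(\xi,\eta)\neq0$. Since $w_\circ\rho=-\rho$, it follows from (a) and \eqref{eq:sigmatau} that $\tau_t(b)=q^{2\ii t\la2\rho|\varpi\ra}b$. By uniqueness of the polar decomposition the same formula holds for $u$.

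It remains to show that $u$ commutes with each matrix element $x=V(\xi',\eta')$, where $\xi',\eta'$ are vectors of some weights $\mu,\nu$. In (b) we have $R_1^*(\xi\tens\xi')=0$ and $R_1(\eta\tens\eta')=0$, so applying $\id\tens\omega_{\xi\tens\xi',\eta\tens\eta'}$ gives
\[
bx=c\,xb,\qquad\text{where }c=q^{\la\varpi|\mu\ra-\la w_\circ\varpi|\nu\ra}>0.
\]
The element $x^*$ is a matrix element of the conjugate of $V$ with weights $-\mu,-\nu$. Thus $bx^*=c^{-1}x^*b$, that is, $b^*x=c\,xb^*$. Hence $|b|^2x=x(c|b|)^2$, and approximating the square root by polynomials we get $|b|x=c\,x|b|$. In particular $x$ preserves $\ker|b|=\ker u$, so $ux-xu$ vanishes on this kernel. It also vanishes on the range of $|b|$, because $(ux-xu)|b|=c^{-1}bx-xb=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gq}]
The numbers $\la2\rho|\alpha_j\ra=\la\alpha_j|\alpha_j\ra$ belong to $\{2,4,6\}$ and the value $2$ occurs, so $\la2\rho|\bQ\ra=2\ZZ$. Two weights of an irreducible representation differ by an element of $\bQ$, and the $j$-th fundamental representation has both $\varpi_j$ and $\varpi_j-\alpha_j$ as weights. Hence by (a) and \eqref{eq:sigmatau} we have $\tau_t=\id$ if and only if $q^{2\ii t}=1$. This determines $\Ttau(G_q)$.

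Next we check that $\la2\rho|\bP\ra=\Upsilon\ZZ$. Write $2\rho=\sum_jm_j\alpha_j$ with $m_j\in\NN$. The group $\la2\rho|\bP\ra$ contains $2\ZZ$ and is generated by the integers $\la2\rho|\varpi_j\ra=\tfrac12m_j\la\alpha_j|\alpha_j\ra$, so only their parity matters. In types $E_8$, $F_4$ and $G_2$ they are even, since $\bP=\bQ$. In the other types the tables in \cite{Bourbaki} give the values
\begin{align*}
A_n&:\ j(n+1-j),&
B_n&:\ 2j(2n-j)\text{ for }j<n,\text{ and }n^2,\\
C_n&:\ j(2n+1-j),&
D_n&:\ j(2n-1-j)\text{ for }j\leq n-2,\text{ and }\tfrac{n(n-1)}{2},\\
E_6&:\ 16,22,30,42,30,16,&
E_7&:\ 34,49,66,96,75,52,27.
\end{align*}
An odd number appears exactly in the cases in which we put $\Upsilon=1$.

Now (a), (c) and Corollary \ref{cor:cyclic} give
\[
\tfrac{\pi}{\Upsilon\log q}\ZZ\subset\Mod(\hh{G_q})\subset\TtauInn(G_q)\subset\TtauAInn(G_q).
\]
Conversely, let $t\in\TtauAInn(G_q)$. Then $\tau_t$ fixes the center of $\Linf(G_q)$ pointwise, so Lemma \ref{lem:center} yields $q^{2\ii t\la2\rho|\varpi_j\ra}=1$ for all $j$. Hence $q^{2\ii t\Upsilon}=1$, which means that $t\in\tfrac{\pi}{\Upsilon\log q}\ZZ$.
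\end{proof}

\end{document}
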